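\documentclass[11pt,twoside]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Arithmetic of Free Products of Countable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A finitely generated group is a free product of indecomposable groups in essentially one way.
Without finite generation, one still has the theorem of Baer and Levi that any two free decompositions have isomorphic refinements.
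In this paper, I prove a converse to their theorem.
A countable commutative monoid is the monoid of isomorphism types of a class of groups closed under free products and free factors if, and only if, it is conical and has the refinement property.
The groups can be taken countable and locally free.
In particular, Kaplansky's first two test problems and Tarski's cube problem have negative answers for free products of groups, and every countable commutative semigroup can be represented by free products.
I also construct a countable group $\Gamma$ that is isomorphic to $\Gamma*\Z*\Z$ but not to $\Gamma*\Z$.
This has no counterpart for countable abelian groups or countable Boolean algebras.
\end{abstract}

\tableofcontents

\section{History}

The isomorphism types of countable groups form a commutative monoid under free product.
Our subject is the arithmetic of this monoid.
I begin with what is known about free decompositions, and then turn to the questions that are traditionally asked about a product operation.

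\subsection{Free Decompositions}

In 1934, Kurosh described the subgroups of a free product (see~\cite{Kurosh1934}).
Two years later, Baer and Levi showed that any two free decompositions of a group have isomorphic refinements (see~\cite{BaerLevi1936}).
Grushko's theorem~\cite{Grushko1940} implies that a finitely generated group is a free product of finitely many indecomposable groups.
So the finitely generated groups form a free commutative monoid, and their arithmetic is that of the positive integers under multiplication.

Already in 1937, Kurosh had found a countable locally free group that is not a free product of indecomposable groups (see~\cite{Kurosh1937}).
Finitely generated groups can also behave badly if amalgamation is allowed:
Dunwoody and Jones constructed one that is an amalgam of two copies of itself over an infinite cyclic group (see~\cite{DunwoodyJones1999}).

\subsection{Test Problems}
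\label{SUBtest}

The following questions make sense for any class of structures with a product.
\begin{enumerate}
\item If each of $G$ and $H$ is isomorphic to a factor of the other, is $G\cong H$?
\item If the square of $G$ is isomorphic to the square of $H$, is $G\cong H$?
\item If $G$ is isomorphic to its cube, is $G$ isomorphic to its square?
\end{enumerate}
Kaplansky proposed the first two as tests of any structure theory for abelian groups (see~\cite{Kaplansky1954}).
The third is known as Tarski's cube problem.
For an account of all three, see~\cite{Ervin2017}, where Ervin shows that the cube problem has a positive answer for linear orders.

For direct products, the answers are usually negative.
Counterexamples were found by Hanf for uncountable Boolean algebras~\cite{Hanf1957}, by J\'onsson for countable groups~\cite{Jonsson1957}, and by Corner for countable torsion-free abelian groups~\cite{Corner1963,Corner1964}.
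In 1978, Ketonen proved that every countable commutative semigroup embeds in the semigroup of countable Boolean algebras under direct product (see~\cite{Ketonen1978}).

Comer studied the first two questions for free products in a variety of algebras.
He obtained positive answers under finiteness assumptions, and counterexamples for Boolean algebras (see~\cite{Comer1973}).
For free products of finitely generated groups, all three answers are positive, by unique factorization.
I know of no earlier answer for free products of arbitrary groups.

\subsection{Refinement Monoids}

The conclusion of the Baer--Levi theorem is a property of monoids, called refinement.
Dobbertin showed that countable conical refinement monoids are the natural value monoids for measures on countable Boolean algebras (see~\cite{Dobbertin1983}), and Wehrung showed that they all arise as monoids of equidecomposability types (see Section~4.8 of~\cite{Wehrung2017}).
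Whether they all arise from projective modules over von Neumann regular rings is a well-known problem, solved for finitely generated monoids by Ara, Bosa and Pardo~\cite{AraBosaPardo2020}.
Here we solve the corresponding realization problem for free products of groups.

\section{What Is Proved in This Paper}

The terms used below are defined in Section~\ref{Preliminaries}.

In~\cite{BaerLevi1936}, Baer and Levi proved that free products satisfy refinement.
I show that, for countable monoids, this is the only nontrivial restriction.
Given any countable conical refinement monoid $M$, I construct countable locally free groups $G_m$, one for each $m\in M$, such that:
\begin{itemize}
\item $G_{m+n}\cong G_m*G_n$,
\item no two of the $G_m$ are isomorphic, and
\item every free factor of one of these groups is isomorphic to one of these groups.
\end{itemize}
This is Theorem~\ref{MAIN}.
It follows that all three questions of Section~\ref{SUBtest} have negative answers for free products (see Corollary~\ref{CUBE}).

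In~\cite{Ketonen1978}, Ketonen represented every countable commutative semigroup by direct products of countable Boolean algebras.
I deduce the same statement for free products of countable locally free groups (see Corollary~\ref{KETONEN}).
Theorem~\ref{MAIN} is more precise than such an embedding theorem, because it also prescribes all the free factors.

In~\cite{EklofShelah1987}, Eklof and Shelah constructed an abelian group $A$ with $A\cong A\oplus\Z^2$ and $A\not\cong A\oplus\Z$.
Such a group must be uncountable.
Hanf had found the same behavior for Boolean algebras, and a theorem of Vaught again rules out countable examples (see~\cite{Hanf1957}).
I show that free products are different.
For each $k\geq1$, there is a \emph{countable} locally free group $\Gamma$ such that $\Gamma*F_j\cong\Gamma$ if, and only if, $k$ divides $j$ (see Theorem~\ref{ABSORB}).
Here $F_j$ is the free group of rank $j$.
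This does not follow from Theorem~\ref{MAIN}, whose groups have no infinite cyclic free factors.
The proof compares the Bass--Serre trees of two infinite chains of cyclic amalgams.

Several ingredients are borrowed.
Lemma~\ref{SPACE} is due to Dobbertin and Wehrung, and Lemma~\ref{FULL} to Cashen and Manning; I include proofs of both.
Section~\ref{Abelian} follows Corner's strategy~\cite{Corner1963} of prescribing the endomorphisms of a torsion-free abelian group.
It uses the classical devices of marking subgroups by divisibility (see Section~88 of~\cite{Fuchs}) and of encoding linear maps by their graphs (see~\cite{Brenner1967}).
The proof of Lemma~\ref{ISOMORPHISMS} is modeled on the recovery of a groupoid from its algebra and diagonal (see~\cite{AraBosaHazratSims2017}).
What is new is the passage from direct sums to free products, and the control of all free factors that comes with it.

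\section{Preliminaries and Main Ideas}
\label{Preliminaries}

This section fixes terminology, lists the standard results we will need, and outlines the construction.

\subsection{Realizations}

A commutative monoid $M$ is {\bf conical} if $a+b=0$ implies $a=b=0$.
It is a {\bf refinement monoid} if, whenever $a_1+a_2=b_1+b_2$, there are $c_{ij}\in M$ with
\[
a_i=c_{i1}+c_{i2}\quad\text{and}\quad b_j=c_{1j}+c_{2j}\qquad(i,j=1,2).
\]
By induction, the same then holds for any two equal finite sums.

\begin{defn}
A {\bf realization} of a commutative monoid $M$ is a family of groups $(G_m)_{m\in M}$ such that:
\begin{enumerate}
\item[(R1)] $G_0$ is trivial, and $G_{m+n}\cong G_m*G_n$ for all $m,n\in M$.
\item[(R2)] If $G_m\cong G_n$, then $m=n$.
\item[(R3)] If $G_m=P*Q$, then $P\cong G_a$ and $Q\cong G_b$ for some $a,b\in M$.
\end{enumerate}
\end{defn}

In (R3), we automatically have $a+b=m$.
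So $M$ has a realization precisely when it is isomorphic to the monoid of isomorphism types of a class of groups closed under free products and free factors.

\subsection{Standard Facts}
\label{SUBfacts}

We write $\gamma_c(G)$ for the $c$th term of the lower central series, and $G^{\ab}$ for the abelianization.
All actions on trees are without edge inversions, and a subgroup or element is {\bf elliptic} if it fixes a vertex.
\begin{enumerate}
\item (Kurosh~\cite{Kurosh1934}.)
Any subgroup of $P*Q$ is the free product of a free group and of subgroups each conjugate into $P$ or into $Q$.
\item (Baer--Levi~\cite{BaerLevi1936}.)
Any two free decompositions of a group have refinements whose factors can be paired off into isomorphic pairs.
\item (Magnus and Witt; see Chapter~5 of~\cite{MKS}.)
A free group $F$ is residually nilpotent, and $\gamma_c(F)/\gamma_{c+1}(F)$ embeds naturally in the $c$th tensor power of $F^{\ab}$.
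\item
A free group is orderable, so its rational group algebra has no zero divisors.
\item (Serre~\cite{Serre1980}, Section~I.6.5.)
If a finitely generated group acts on a tree and fixes no vertex, then some element acts by a nontrivial translation along an axis.
\end{enumerate}

\subsection{Refinement Is Necessary}

\begin{lem}
\label{NECESSARY}
If a commutative monoid has a realization, then it is a conical refinement monoid.
\end{lem}

\begin{proof}
If $a+b=0$, then $G_a*G_b$ is trivial, so $a=b=0$ by (R2).
Suppose $a_1+a_2=b_1+b_2$, and identify $G_{a_1}*G_{a_2}$ with $G_{b_1}*G_{b_2}$.
Take isomorphic refinements of these two decompositions.
Let $C_{ij}$ be the free product of those factors of the first refinement that lie in $G_{a_i}$ and are paired with a factor lying in $G_{b_j}$.
Then $G_{a_i}\cong C_{i1}*C_{i2}$ and $G_{b_j}\cong C_{1j}*C_{2j}$.
By (R3), $C_{ij}\cong G_{c_{ij}}$ for some $c_{ij}\in M$.
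By (R1) and (R2), the $c_{ij}$ give the required refinement.
\end{proof}

\subsection{Example: Adjoining a Zero to a Group}
\label{SUBexample}

Let $K$ be any countable abelian group, and let $M=K\sqcup\{0\}$, where $0$ is a new identity element.
This monoid is conical.
To check refinement, suppose $a_1+a_2=b_1+b_2$.
If one of the four terms is the new zero, say $a_2$, take $c_{1j}=b_j$ and $c_{2j}=0$.
Otherwise, choose $c_{11}\in K$ arbitrarily and solve for the other $c_{ij}$ in $K$.

The case $K=\Z/2\Z$ is already enough for the three test problems.

\subsection{Outline of the Construction}

We first represent $M$ by a totally disconnected space $X$, with an $M$-valued measure $\mu$ on its compact open sets and a measure-preserving action of a group $\Lambda$ (Section~\ref{Space}).
The goal is then to attach a group $G(U)$ to each compact open set $U$, equivariantly, so that disjoint unions become free products.

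We begin with the abelianizations $A(U)$, which are made as rigid as equivariance allows (Section~\ref{Abelian}).
We write them as increasing unions of free abelian groups whose basis elements are supported on smaller and smaller subsets of $X$.
Replacing each free abelian group by a free group gives $G(U)$ (Section~\ref{Lifting}).

The group $A(U)$ may have many direct summands that we do not understand.
However, two free splittings of $G(U)$ always induce \emph{commuting} projections of $A(U)$.
So a projection coming from a free splitting commutes with the projections onto all the $A(W)$, and this forces it to be one of them.
In this way, the abstract group $G(U)$ determines first the space $U$, and then its measure (Section~\ref{Existence}).

\section{A Space Measured by the Monoid}
\label{Space}

From here through Proposition~\ref{FACTORS}, let $M$ be a nonzero countable conical refinement monoid.

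\begin{lem}[Reformulated from~\cite{Dobbertin1983} and~\cite{Wehrung2017}]
\label{SPACE}
There is a space $X$, which is a countable disjoint union of compact metrizable totally disconnected spaces, with the following structure.
Let $\K$ denote the countable set of compact open subsets of $X$.
There are a function $\mu:\K\to M$ and an action of a countable free group $\Lambda$ on $X$ by homeomorphisms, such that:
\begin{enumerate}
\item $\mu(U\sqcup W)=\mu(U)+\mu(W)$, and $\mu(U)=0$ if, and only if, $U$ is empty.
\item For all $U\in\K$ and $m\in M$, some $W\in\K$ disjoint from $U$ has $\mu(W)=m$.
\item $\mu(\lambda U)=\mu(U)$, for all $\lambda\in\Lambda$ and $U\in\K$.
\item If $U,W\in\K$ are disjoint and $\mu(U)=\mu(W)$, then $W=\lambda U$ for some $\lambda\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m\neq0$.
We build a rooted tree with finite levels, one level at a time.
The vertices are labeled by nonzero elements of $M$, the root is labeled $m$, and each label is the sum of the labels of its children.

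A \emph{task} consists of a nonempty set $S$ of vertices on one level, together with an expression $a+b$ for the sum of their labels.
To perform the task, let $m_1,\ldots,m_r$ be the labels of the descendants of $S$ on the last level built so far.
By refinement, we can write $m_i=a_i+b_i$ with $\sum a_i=a$ and $\sum b_i=b$.
Give the $i$th descendant children labeled $a_i$ and $b_i$, omitting a child whose label would be zero.
Give every other vertex on the last level a single child.
Each level creates only countably many tasks, so we can arrange to perform them all.

Let $X_m$ be the space of ends of this tree.
Any compact open subset of $X_m$ is the set of ends below some finite set of vertices on one level, and we define its measure to be the sum of their labels.
Let $X$ be the disjoint union of countably infinitely many copies of $X_m$ for each $m\neq0$, and extend $\mu$ additively.
Property~1 holds because $M$ is conical, and Property~2 is clear.
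We also have:
\begin{equation}
\label{SPLIT}
\text{if }\mu(U)=a+b,\text{ then }U=U_1\sqcup U_2\text{ with }\mu(U_1)=a\text{ and }\mu(U_2)=b.
\end{equation}
Indeed, this holds inside each $X_m$ by construction, and the general case follows by refinement.

Now let $U$ and $W$ be disjoint, with $\mu(U)=\mu(W)$.
Suppose we have finite partitions $U=\bigsqcup U_i$ and $W=\bigsqcup W_i$ with $\mu(U_i)=\mu(W_i)$.
If we split the $U_i$ along a compact open subset of $U$, then~\eqref{SPLIT} lets us split the $W_i$ so that the measures still match, and vice versa.
By Property~1, empty pieces are matched with empty pieces.
Going back and forth through all compact open subsets of $U$ and $W$ gives a measure-preserving isomorphism of their Boolean algebras.
By Stone duality, it comes from a homeomorphism $U\to W$.
Extend this homeomorphism by its inverse on $W$, and by the identity off $U\cup W$.
Let $\Lambda$ be free with one generator for each such pair $(U,W)$, acting by the homeomorphism just constructed.
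Properties~3 and~4 follow.
\end{proof}

\section{A Rigid Abelian Group}
\label{Abelian}

In this section, we construct the abelianizations of our groups, and prove the two rigidity statements that we will need.

\subsection{Functions on $\Lambda\times X$}

Give $\Lambda$ the discrete topology.
Let $L$ be the group of compactly supported, locally constant functions $\Lambda\times X\to\Z$, and let $E=\Q\otimes L$ be the corresponding space of $\Q$-valued functions.
For $\kappa\in\Lambda$ and $b\in\K$, put
\[
[\kappa,b]:=\text{the indicator function of }\{\kappa\}\times\kappa b.
\]
These functions generate $L$.
For $\lambda\in\Lambda$ and $W\in\K$, we have four operators on $E$, each preserving $L$.
\begin{itemize}
\item The action of $\lambda$, induced by $(\kappa,x)\mapsto(\lambda\kappa,\lambda x)$.
\item The operator $\rho_\lambda$, induced by $(\kappa,x)\mapsto(\kappa\lambda,x)$.
\item The operator $\pi_W$, which multiplies by the indicator function of $\Lambda\times W$.
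\item The operator $\sigma_W$, which multiplies by the indicator function of $\{(\kappa,x)\mid\kappa^{-1}x\in W\}$.
\end{itemize}
On generators,
\begin{equation}
\label{OPERATORS}
\begin{aligned}
\lambda[\kappa,b]&=[\lambda\kappa,b], & \rho_\lambda[\kappa,b]&=[\kappa\lambda,\lambda^{-1}b],\\
\pi_W[\kappa,b]&=[\kappa,b\cap\kappa^{-1}W],\qquad & \sigma_W[\kappa,b]&=[\kappa,b\cap W].
\end{aligned}
\end{equation}

Let $T_1=0$ and $T_2=1$, and let $T_3,T_4,\ldots$ list all the operators $\rho_\lambda$ and $\sigma_W$.
Every $T_i$ commutes with the action of $\Lambda$ and with every $\pi_W$.
Choose distinct odd primes $p_1,p_2,\ldots$.

\begin{defn}
Let $A$ be the subgroup of $E\oplus E$ generated by the elements
\[
(0,2^{-n}f)\quad\text{and}\quad p_i^{-n}(f,T_if)\qquad(f\in L,\ n\geq0,\ i\geq1).
\]
Letting $\Lambda$ and the $\pi_W$ act on both coordinates, we see that they preserve $A$.
For $U\in\K$, put $A(U):=\pi_UA$.
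\end{defn}

The group $A$ contains $L\oplus L$, so $A(U)$ spans $\pi_UE\oplus\pi_UE$ over $\Q$.
In particular, $A(U)\subset A(W)$ if, and only if, $U\subset W$.
Call an element of a group {\bf $p$-divisible} if it is divisible in that group by every power of $p$.
Each $A(U)$ is generated by elements that are $p$-divisible for some prime $p$, so
\begin{equation}
\label{NOZ}
\Hom(A(U),\Z)=0.
\end{equation}

\subsection{Endomorphisms}

\begin{lem}
\label{ENDOMORPHISMS}
Every endomorphism of $A$ is the restriction of $\theta_0\oplus\theta_0$, for some linear map $\theta_0:E\to E$ that commutes with every $\rho_\lambda$ and every $\sigma_W$.
\end{lem}

\begin{proof}
The map $(f,g)\mapsto f$ sends $A$ into the group of functions whose values have odd denominators.
That group has no nonzero $2$-divisible element.
So the $2$-divisible elements of $A$ lie in $0\oplus E$, and they clearly span it.

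Similarly, the map $(f,g)\mapsto g-T_if$ kills the generators $p_i^{-n}(f,T_if)$, and sends every other generator to a function whose values have denominators prime to $p_i$.
So the $p_i$-divisible elements of $A$ span exactly the graph of $T_i$.

An endomorphism of $A$ extends uniquely to a linear map of $E\oplus E$, which must preserve all these subspaces.
Since it preserves $0\oplus E$ and the graph of $0$, it has the form $\theta_0\oplus\theta_1$.
Since it preserves the graph of $1$, we have $\theta_0=\theta_1$.
Since it preserves the graph of $T_i$, we have $\theta_0T_i=T_i\theta_0$.
\end{proof}

\begin{lem}
\label{IDEMPOTENTS}
Let $U\in\K$, and let $e$ be an idempotent endomorphism of $A(U)$ that commutes with $\pi_W$ for every compact open $W\subset U$.
Then $e$ is the restriction of $\pi_W$, for some compact open $W\subset U$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{ENDOMORPHISMS} to $e\pi_U$.
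The resulting map $\theta_0$ is idempotent, satisfies $\theta_0=\theta_0\pi_U$, and commutes with every $\pi_W$ and every $\rho_\lambda$.

For $x\in X$ and $f\in E$, put
\[
f_x:=\sum_{\kappa\in\Lambda}f(\kappa,x)\,\kappa\in\Q\Lambda.
\]
If $f_x=0$, then $\pi_Wf=0$ for some compact open neighborhood $W$ of $x$.
Then $\pi_W\theta_0f=0$, so $(\theta_0f)_x=0$.
Hence $\theta_0$ induces an idempotent linear map $f_x\mapsto(\theta_0f)_x$ of $\Q\Lambda$.
Since $(\rho_\lambda f)_x=f_x\lambda$, this map commutes with right multiplication.
So it is left multiplication by an idempotent $u_x\in\Q\Lambda$.
As $\Q\Lambda$ has no zero divisors, $u_x$ is $0$ or $1$.

We have $u_x=0$ for $x\notin U$, and $u_x=(\theta_0[1,U])_x$ for $x\in U$.
Therefore $W:=\{x\mid u_x=1\}$ is a compact open subset of $U$, and $\theta_0=\pi_W$.
\end{proof}

\begin{lem}
\label{ISOMORPHISMS}
Let $U,U'\in\K$.
Suppose an isomorphism $\theta:A(U)\to A(U')$ carries the family of subgroups $\{A(W)\mid W\subset U\}$ onto the family $\{A(W')\mid W'\subset U'\}$.
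Then $\mu(U)=\mu(U')$.
\end{lem}

\begin{proof}
The map $\theta$ induces an order isomorphism between the Boolean algebras of compact open subsets of $U$ and of $U'$.
By Stone duality, there is a homeomorphism $h:U\to U'$ with $\theta A(W)=A(hW)$, for all compact open $W\subset U$.
We will show that $h$ agrees piecewise with elements of $\Lambda$.

Apply Lemma~\ref{ENDOMORPHISMS} to $\theta\pi_U$.
The resulting map $\theta_0$ sends $\pi_WE$ isomorphically onto $\pi_{hW}E$, for all compact open $W\subset U$.
Put $f:=\theta_0[1,U]$.
Since $\theta_0$ commutes with $\sigma_W$, we have
\begin{equation}
\label{LOCAL}
\sigma_Wf=\theta_0[1,W]\in\pi_{hW}E,
\end{equation}
and this function is nonzero whenever $W$ is nonempty.

Write $f$ as a finite sum $\sum_jr_j[\kappa_j,b_j]$, where the $r_j$ are nonzero and the sets $\{\kappa_j\}\times\kappa_jb_j$ are disjoint.
Since $\sigma_Uf=f$, each $b_j$ lies in $U$.
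For $W=U-\bigcup b_j$ we have $\sigma_Wf=0$, so the $b_j$ cover $U$.

If $W\subset b_j$ is compact open, then $\sigma_Wf$ is nonzero at every point of $\{\kappa_j\}\times\kappa_jW$.
By~\eqref{LOCAL}, $\kappa_jW\subset hW$.
Letting $W$ shrink to a point shows that $h=\kappa_j$ on $b_j$.
Choose a partition of $U$ into compact open sets $c_j\subset b_j$.
Then $U'$ is the disjoint union of the $\kappa_jc_j$, so
\[
\mu(U')=\sum_j\mu(\kappa_jc_j)=\sum_j\mu(c_j)=\mu(U).\qedhere
\]
\end{proof}

\section{Lifting Direct Sums to Free Products}
\label{Lifting}

Here we construct locally free groups $G(U)$ with abelianization $A(U)$.
The first step is to exhaust $A$ by free abelian groups with well-placed bases.

\subsection{A Chain of Free Abelian Groups}

For $n\geq1$, put $q_n:=(p_1\cdots p_n)^n$.
By the Chinese remainder theorem, choose integers $c_{n,i}$, for $i\leq n$, with $c_{n,i}\equiv\delta_{ij}\pmod{p_j^n}$ for all $j\leq n$.
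Put $S_n:=\sum_{i\leq n}c_{n,i}T_i$, and define injective homomorphisms $L\to E\oplus E$ by
\[
\xi_n(f):=q_n^{-1}(f,S_nf),\qquad\eta_n(f):=(0,2^{-n}f).
\]
They commute with $\Lambda$ and with every $\pi_W$.

For $i\leq n$, the elements $p_i^{-n}(f,T_if)$ and $p_i^{-n}(f,S_nf)$ differ by an element of $0\oplus L$.
Also, the fractions $p_1^{-n},\ldots,p_n^{-n}$ generate $q_n^{-1}\Z$.
So $\xi_n(L)\oplus\eta_n(L)$ is the subgroup generated by all $(0,2^{-n}f)$ and all $p_i^{-n}(f,T_if)$ with $i\leq n$.
Hence $A$ is the increasing union of these subgroups.
Explicitly,
\begin{equation}
\label{RECURSION}
\eta_n(f)=2\eta_{n+1}(f),\qquad
\xi_n(f)=\frac{q_{n+1}}{q_n}\,\xi_{n+1}(f)+\eta_{n+1}(D_nf),
\end{equation}
where $D_n:=2^{n+1}(S_n-S_{n+1})/q_n$.
The congruences show that $D_n$ is an integer linear combination of $T_1,\ldots,T_{n+1}$.

Next we choose bases.
Enumerate $\K$ as $W_1,W_2,\ldots$.
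Choose finite sets $1\in\Lambda_1\subset\Lambda_2\subset\cdots$ with union $\Lambda$, such that $\Lambda_n\Lambda_n\subset\Lambda_{n+1}$, and such that $\lambda\in\Lambda_n$ whenever $\rho_\lambda$ is among $T_1,\ldots,T_{n+1}$.
Then choose partitions $\Pa_1,\Pa_2,\ldots$ of $X$ into nonempty compact open sets, such that:
\begin{enumerate}
\item[(P1)] $\Pa_{n+1}$ refines $\lambda^{-1}\Pa_n$, for all $\lambda\in\Lambda_n$.
\item[(P2)] If $\sigma_W$ is among $T_1,\ldots,T_{n+1}$, then $W$ is a union of members of $\Pa_{n+1}$.
\item[(P3)] If $i\leq n$ and $\kappa\in\Lambda_{n+1}$, then $\kappa^{-1}W_i$ is a union of members of $\Pa_n$.
\end{enumerate}
This is possible because each partition is subject to only finitely many conditions.

Let $B_n$ be the subgroup of $A$ generated by the elements
\[
\xi_n[\kappa,b]\quad\text{and}\quad\eta_n[\kappa,b]\qquad(\kappa\in\Lambda,\ b\in\Pa_n).
\]
These elements form a basis of $B_n$, and $\Lambda$ permutes this basis freely.
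We say that each of the two displayed elements has {\bf label} $\kappa$ and {\bf support} $\kappa b\subset X$.
The operator $\pi_W$ fixes a basis element whose support lies in $W$, and kills one whose support misses $W$.

\begin{lem}
\label{CHAIN}
A basis element of $B_n$ with label $\kappa$ and support $c$ is an integer linear combination of basis elements of $B_{n+1}$ with labels in $\kappa\Lambda_n$ and supports in $c$.
The union of the chain $B_1\subset B_2\subset\cdots$ is $A$.
\end{lem}

\begin{proof}
Let $b\in\Pa_n$ and $i\leq n+1$.
By~\eqref{OPERATORS}, (P1) and (P2), the function $T_i[\kappa,b]$ is a finite sum of functions $[\kappa',b']$ with $b'\in\Pa_{n+1}$, $\kappa'\in\kappa\Lambda_n$ and $\kappa'b'\subset\kappa b$.
This includes the case $T_2=1$.
The first statement now follows from~\eqref{RECURSION}.

Let $f\in L$.
By (P3), for all large $N$, the function $f$ is an integer combination of functions $[\kappa,b]$ with $b\in\Pa_N$.
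So $\xi_N(f)$ and $\eta_N(f)$ lie in $B_N$.
Since $\eta_n(f)=2^{N-n}\eta_N(f)$, the union of the chain contains $\eta_n(L)$, for all $n$.
By~\eqref{RECURSION}, $\xi_n(f)\in\Z\,\xi_N(f)+\eta_N(L)$, so the union also contains $\xi_n(f)$.
\end{proof}

\subsection{The Groups $G(U)$}

Let $\Phi_n$ be the free group on the chosen basis of $B_n$, so that $\Phi_n^{\ab}=B_n$.
We call its generators {\bf letters}; they have labels and supports as before.
The group $\Lambda$ acts on $\Phi_n$ by permuting the letters.

Define $\varphi_n:\Phi_n\to\Phi_{n+1}$ as follows.
Given a letter with label $1$, take its expression from Lemma~\ref{CHAIN}, and send the letter to the corresponding product of powers of letters, in any order.
Since $\Lambda$ permutes the letters freely, this extends uniquely to a $\Lambda$-equivariant homomorphism.
It induces the inclusion $B_n\subset B_{n+1}$ on abelianizations.
It sends a letter with label $\kappa$ and support $c$ to a word in letters with labels in $\kappa\Lambda_n$ and supports in $c$.
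Let $G$ be the direct limit of the $\Phi_n$.

\begin{lem}
\label{NILPOTENT}
The maps $\varphi_n$ are injective, and $G$ is countable, locally free and residually nilpotent.
\end{lem}

\begin{proof}
An injection of free abelian groups induces injections on tensor powers.
By Fact~3 of Section~\ref{SUBfacts}, each $\varphi_n$ therefore induces injections on all lower central quotients.
Let $g\in\Phi_n$ be nontrivial, and choose $c$ with $g\in\gamma_c(\Phi_n)-\gamma_{c+1}(\Phi_n)$.
Then, for every $N\geq n$, the image of $g$ in $\Phi_N$ lies outside $\gamma_{c+1}(\Phi_N)$.
So the image of $g$ in $G$ lies outside $\gamma_{c+1}(G)$, and in particular is nontrivial.
Finally, $G$ is an increasing union of countable free groups, so it is countable and locally free.
\end{proof}

From now on, we regard the $\Phi_n$ as subgroups of $G$.
For $U\in\K$, let $\Phi_n(U)$ be the free factor of $\Phi_n$ generated by the letters with support in $U$.
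Then $\Phi_n(U)\subset\Phi_{n+1}(U)$, and we define
\[
G(U):=\bigcup_n\Phi_n(U).
\]
The next lemma is the reason for condition (P3).

\begin{lem}
\label{SEPARATE}
Let $z$ be a letter of $\Phi_n$, and let $W\in\K$.
For all large $N$, every letter in the expansion of $z$ in $\Phi_N$ has support either contained in $W$ or disjoint from $W$.
\end{lem}

\begin{proof}
Let $\kappa$ be the label of $z$, and let $W=W_i$.
Take $N>n$ with $N\geq i$ and $\kappa\in\Lambda_N$.
By induction, $\Lambda_n\Lambda_{n+1}\cdots\Lambda_{N-1}\subset\Lambda_N$.
So each letter in the expansion has a label $\kappa'\in\kappa\Lambda_N\subset\Lambda_{N+1}$.
Its support is $\kappa'b$, for some $b\in\Pa_N$.
By (P3), $b$ is contained in, or disjoint from, $(\kappa')^{-1}W$.
\end{proof}

\begin{prop}
\label{LIFT}
Let $U,W\in\K$.
\begin{enumerate}
\item $G(\lambda U)=\lambda G(U)\cong G(U)$, for all $\lambda\in\Lambda$.
\item If $U$ and $W$ are disjoint, then $G(U\sqcup W)=G(U)*G(W)$.
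\item The map $G\to G^{\ab}=A$ identifies $G(U)^{\ab}$ with $A(U)$.
If $W\subset U$, then the retraction $G(U)\to G(W)$ that kills $G(U-W)$ induces $\pi_W$ on $A(U)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first part follows from equivariance.

For the second part, $\Phi_n(U)$ and $\Phi_n(W)$ are generated by disjoint sets of letters, so they generate their free product.
Since this holds for all $n$, the subgroups $G(U)$ and $G(W)$ also generate their free product.
By Lemma~\ref{SEPARATE}, every letter with support in $U\sqcup W$ is a word in letters each supported in $U$ or in $W$.
So this free product is all of $G(U\sqcup W)$.

For the third part, $\Phi_n(U)^{\ab}$ is the subgroup of $B_n$ spanned by the basis elements with support in $U$.
So $G(U)^{\ab}$ is the union of these subgroups, and it lies in $A(U)$.
Conversely, let $a\in A(U)$.
By Lemmas~\ref{CHAIN} and~\ref{SEPARATE}, $a$ is a combination of basis elements of some $B_N$, each with support contained in $U$ or disjoint from $U$.
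Applying $\pi_U$ fixes $a$ and removes the terms of the second kind.
Hence $G(U)^{\ab}=A(U)$.
The last statement holds because $\pi_W$ is the identity on $A(W)$ and zero on $A(U-W)$.
\end{proof}

\section{Existence of Realizations}
\label{Existence}

It remains to show that $G(U)$ has no unexpected free factors, and that it determines $\mu(U)$.
Both will follow from a comparison of an arbitrary free splitting with the splittings we have built.

\subsection{Comparing Two Free Splittings}

The {\bf projection} of a splitting $H=P*Q$ is the idempotent endomorphism of $H^{\ab}=P^{\ab}\oplus Q^{\ab}$ with image $P^{\ab}$ and kernel $Q^{\ab}$.

\begin{lem}
\label{COMMUTE}
Let $H$ be a group with $\Hom(H,\Z)=0$.
Let $H=P*Q$ and $H=P'*Q'$ be two splittings, with projections $e$ and $e'$.
\begin{enumerate}
\item The projections $e$ and $e'$ commute.
\item If $e=e'$ and $H$ is residually nilpotent, then $P\cong P'$ and $Q\cong Q'$.
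\end{enumerate}
\end{lem}

\begin{proof}
By Kurosh's theorem, $P=F*P_1*P_2$, where $F$ is free, $P_1$ is generated by subgroups conjugate into $P'$, and $P_2$ is generated by subgroups conjugate into $Q'$.
Since $F$ is a retract of $H$ and $\Hom(H,\Z)=0$, the group $F$ is trivial.
Now $e'$ fixes the image of $P_1$ in $H^{\ab}$ pointwise, and kills the image of $P_2$.
So $e'$ preserves the image of $e$.
The same argument applied to $Q$ shows that $e'$ preserves the kernel of $e$.
This proves the first part.

Suppose $e=e'$.
Then the image of $P_2$ in $H^{\ab}$ is both fixed and killed by $e$, so it is zero.
As $P_2$ is a free factor of $H$, it follows that $P_2$ is perfect.
A perfect subgroup of a residually nilpotent group is trivial.
Hence $P=P_1$ lies in the normal closure of $P'$.
By symmetry, $P$ and $P'$ have the same normal closure.
The quotient of $H$ by this normal closure is isomorphic both to $Q$ and to $Q'$.
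Exchanging the roles of the two factors gives $P\cong P'$.
\end{proof}

\begin{prop}
\label{FACTORS}
Let $U\in\K$, and suppose $G(U)=P*Q$.
Then there is a compact open $W\subset U$ such that the image of $P$ in $A(U)$ is $A(W)$, and such that $P\cong G(W)$ and $Q\cong G(U-W)$.
\end{prop}

\begin{proof}
By~\eqref{NOZ}, Lemma~\ref{NILPOTENT} and Proposition~\ref{LIFT}, the group $G(U)$ is residually nilpotent and has no nonzero homomorphism to $\Z$.
Let $e$ be the projection of the given splitting.
For each compact open $W\subset U$, the splitting $G(U)=G(W)*G(U-W)$ has projection $\pi_W$.
By the first part of Lemma~\ref{COMMUTE}, $e$ commutes with all of these.
By Lemma~\ref{IDEMPOTENTS}, $e=\pi_W$ for some $W$.
Now apply the second part of Lemma~\ref{COMMUTE}.
\end{proof}

\subsection{The Realization Theorem}

\begin{thm}[Existence of realizations]
\label{MAIN}
A countable commutative monoid has a realization if, and only if, it is a conical refinement monoid.
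In that case, it has a realization by countable, locally free, residually nilpotent groups.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{NECESSARY}.
The zero monoid is realized by the trivial group, so let $M$ be a nonzero countable conical refinement monoid, and construct the groups $G(U)$ as above.

Suppose $\mu(U)=\mu(U')$.
By Lemma~\ref{SPACE}, there is a set $W\in\K$ of the same measure that is disjoint from $U\cup U'$, and $W$ is a $\Lambda$-translate of both $U$ and $U'$.
By Proposition~\ref{LIFT}, $G(U)\cong G(W)\cong G(U')$.
So we may define $G_m:=G(U)$, for any $U$ with $\mu(U)=m$.
These groups are countable, locally free and residually nilpotent, by Lemma~\ref{NILPOTENT}.
We check the three conditions.
\begin{enumerate}
\item[(R1)]
The group $G(\emptyset)$ is trivial.
Given $m$ and $n$, choose disjoint sets with these measures and apply Proposition~\ref{LIFT}.
\item[(R2)]
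Let $\theta:G(U)\to G(U')$ be an isomorphism.
For each compact open $W\subset U$, the subgroup $\theta G(W)$ is a free factor of $G(U')$.
By Proposition~\ref{FACTORS}, $\theta^{\ab}A(W)=A(W')$ for some compact open $W'\subset U'$.
The same applies to $\theta^{-1}$.
By Lemma~\ref{ISOMORPHISMS}, $\mu(U)=\mu(U')$.
\item[(R3)]
This is Proposition~\ref{FACTORS}.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}[The test problems]
\label{CUBE}
There is a countable locally free group $P$ with $P\cong P*P*P$ and $P\not\cong P*P$.
The non-isomorphic groups $P$ and $Q:=P*P$ are each isomorphic to a free factor of the other, and $P*P\cong Q*Q$.
Moreover, every nontrivial free factor of $P$ is isomorphic to $P$ or to $Q$.
\end{cor}

\begin{proof}
Realize the monoid of Section~\ref{SUBexample} with $K=\Z/2\Z$, and let $P$ correspond to the generator of $K$.
\end{proof}

Other monoids give other phenomena.
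Taking $K=\Z/r\Z$ gives a group whose $i$th and $j$th free powers, for $i,j\geq1$, are isomorphic precisely when $i\equiv j\pmod r$.
Taking $M=\Q_{\geq0}$ gives pairwise non-isomorphic groups $G_s$, indexed by the nonnegative rationals, with $G_s*G_t\cong G_{s+t}$ and no other free factors.
In general, we have the following.

\begin{cor}
\label{KETONEN}
Every countable commutative semigroup embeds in the semigroup of isomorphism types of countable locally free groups under free product.
\end{cor}

\begin{proof}
By Ketonen's theorem~\cite{Ketonen1978}, the semigroup embeds in the monoid of isomorphism types of countable Boolean algebras under direct product.
That monoid is conical.
It has refinement, because direct decompositions of a Boolean algebra correspond to partitions of its top element, and two partitions can be intersected.
Starting from the image of the semigroup, repeatedly adjoin all finite sums and one refinement of each equation $a_1+a_2=b_1+b_2$.
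After countably many rounds, we obtain a countable conical refinement monoid containing the semigroup.
Apply Theorem~\ref{MAIN}.
\end{proof}

\section{Absorbing Free Groups}
\label{Absorbing}

Abelianization cannot distinguish a countable group that absorbs $F_k$ from its free product with $\Z$.
Indeed, by Stein's lemma (see Section~19 of~\cite{Fuchs}), a countable abelian group is the direct sum of a free abelian group and a group with no nonzero homomorphism to $\Z$.
If such a group absorbs $\Z^k$ for some $k\geq1$, then the free summand has infinite rank, so it absorbs $\Z$.
In this section, we use actions on trees to make the distinction.
The group is a variant of Kurosh's example~\cite{Kurosh1937}, and the argument follows the usual proof of uniqueness for rigid vertex groups in a JSJ decomposition (see~\cite{GuirardelLevitt2017}).

Fix $k\geq1$, and let $V$ be the free group on $x,t_1,\ldots,t_k$.
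Choose a cyclically reduced word $w\in[V,V]$ that contains every reduced word of length three as a subword.
For example, arrange all the reduced words of length three in a circle, and between consecutive ones insert a commutator $[x^{\pm1},t_1^{\pm1}]$, with the signs chosen to prevent cancellation.
The exponent sums vanish because the set of reduced words of length three is closed under inversion.

\begin{lem}[Cashen--Manning~\cite{CashenManning2015}]
\label{FULL}
Suppose $V$ acts on a tree $S$ with trivial or infinite cyclic edge stabilizers.
If $w$ is elliptic, then $V$ is elliptic.
\end{lem}

\begin{proof}
Suppose not.
Then some $g\in V$ translates along an axis in $S$.
Let $e$ be an edge of this axis, let $C$ be its stabilizer, and fix a vertex $v$ of $S$.
Let $Y$ be the Cayley tree of $V$, and color each vertex $u$ of $Y$ according to the side of $e$ on which $uv$ lies.
For a generator $s$, the vertices $u$ and $us$ have different colors precisely when $u^{-1}e$ lies on the path from $v$ to $sv$.
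So the edges of $Y$ with two colors form finitely many $C$-orbits.

Let $\ell$ be the axis of $C$ in $Y$, or a single vertex if $C$ is trivial.
Call the components of $Y-\ell$ \emph{branches}.
Each branch contains only finitely many edges with two colors.
So every end of $Y$ that is not an end of $\ell$ has a neighborhood of a single color, which we call the color of the end.
Recall that two axes in $Y$ with a common end are equal.

Let $u$ be a conjugate of $w$ whose axis in $Y$ is not $\ell$.
I claim that the two ends of this axis have the same color.
Let $o$ be a vertex of $S$ fixed by $u$.
If $e$ separates $o$ from $u^nv$, then $u^{-n}e$ lies on the path from $o$ to $v$.
No nontrivial power of $u$ lies in $C$, so the edges $u^{-n}e$ are distinct, and this happens for only finitely many $n$.
The vertices $u^n$ converge to the two ends of the axis as $n\to\pm\infty$, so the claim follows.

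By the choice of $w$, every reduced path of length at most three in $Y$ lies on the axis of a conjugate of $w$.
Direct each branch away from $\ell$.
For each vertex $y$ of a branch, all the ends beyond $y$ have the same color.
Indeed, this is clear if $y$ is far enough into the branch.
If it holds for all children of $y$, then it holds for $y$, because any two children are joined by a path of length two, and we can apply the claim to an axis containing that path.
So each branch has ends of only one color.
Two branches attached at the same vertex of $\ell$, or at adjacent vertices, are joined by a path of length two or three, so their ends have the same color as well.
Every vertex of $\ell$ has a branch attached.
Hence all ends of $Y$, other than those of $\ell$, have the same color.

No nontrivial power of $g$ lies in $C$, so the ends of the axis of $g$ in $Y$ are not ends of $\ell$.
But $g^nv$ and $g^{-n}v$ lie on opposite sides of $e$ for large $n$, so these two ends have different colors.
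This is a contradiction.
\end{proof}

Now define
\[
\Gamma:=\big\langle\,x_0,\ x_n,\ t_{n,1},\ldots,t_{n,k}\ \ (n\geq1)\ \big|\ x_{n-1}=w(x_n,t_{n,1},\ldots,t_{n,k})\ \ (n\geq1)\,\big\rangle.
\]
Let $V_n$ be the subgroup generated by $x_n,t_{n,1},\ldots,t_{n,k}$.
Then $V_n$ is a copy of $V$ in which $x_{n-1}$ plays the role of $w$, and
\[
\Gamma=V_1*_{\langle x_1\rangle}V_2*_{\langle x_2\rangle}V_3*\cdots.
\]
The subgroup $H_n:=\langle V_1,\ldots,V_n\rangle$ is free on $x_n$ and the $t_{l,i}$ with $l\leq n$.
The $H_n$ exhaust $\Gamma$, so $\Gamma$ is countable and locally free.
Since $w\in[V,V]$, the group $\Gamma^{\ab}$ is free abelian on the $t_{n,i}$, and the image of $V_n$ in it is spanned by $t_{n,1},\ldots,t_{n,k}$.

\begin{thm}
\label{ABSORB}
For $j\geq0$, we have $\Gamma*F_j\cong\Gamma$ if, and only if, $k$ divides $j$.
\end{thm}

\begin{proof}
Eliminate $x_0$ from the presentation.
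The generators $t_{1,1},\ldots,t_{1,k}$ then appear in no relation, and what remains is the presentation of $\Gamma$ with its indices shifted.
So $\Gamma\cong F_k*\Gamma$, which proves one direction.

Conversely, suppose $\Gamma=\Gamma'*F_j$, where $\Gamma'$ is a copy of $\Gamma$.
Write $x'_n$ and $V'_n$ for the copies of $x_n$ and $V_n$ in $\Gamma'$, and put $H'_n:=\langle F_j,V'_1,\ldots,V'_n\rangle$.
The $H'_n$ are finitely generated and exhaust $\Gamma$.
Choose $m$ with $x_0\in H'_m$, and then choose $N$ with $H'_m\subset H_N$.
Let $S$ and $S'$ be the Bass--Serre trees of the two decompositions
\[
\Gamma=H_N*_{\langle x_N\rangle}V_{N+1}*_{\langle x_{N+1}\rangle}\cdots
\qquad\text{and}\qquad
\Gamma=H'_m*_{\langle x'_m\rangle}V'_{m+1}*_{\langle x'_{m+1}\rangle}\cdots.
\]
Both trees have cyclic edge stabilizers.

The element $x_0$ is elliptic in $S'$.
By Lemma~\ref{FULL}, so is $V_1$, and hence so is $x_1$.
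Continuing, every $V_n$ is elliptic in $S'$.
Similarly, $H'_m$ is elliptic in $S$, so $x'_m$ is, and hence so is every $V'_l$ with $l>m$.
Thus every vertex stabilizer of $S'$ is elliptic in $S$.

Let $n>N$.
Since $V_n$ is not cyclic, it fixes exactly one vertex $v_n$ of $S$, and the stabilizer of $v_n$ is $V_n$.
Let $R$ be a vertex stabilizer of $S'$ that contains $V_n$.
Then $R$ fixes some vertex of $S$, which can only be $v_n$.
So $R=V_n$.
Every conjugate of $H'_m$ fixes a vertex in the orbit corresponding to $H_N$, and $v_n$ is not in that orbit.
Hence $R$ is not a conjugate of $H'_m$, and so $V_n$ is conjugate to some $V'_l$.

Let $I$ be the set of $l\geq1$ such that $V'_l$ is conjugate to $V_n$ for some $n>N$.
The quotient of $\Gamma^{\ab}$ by the images of the $V_n$ with $n>N$ is free abelian of rank $kN$.
It is also the quotient by the images of the $V'_l$ with $l\in I$, which is free abelian of rank
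\[
j+k\cdot\#\{l\geq1\mid l\notin I\}.
\]
Comparing the two ranks shows that $k$ divides $j$.
\end{proof}

\begin{rem}
Taking $k=2$ gives a countable group $\Gamma$ with $\Gamma\cong\Gamma*\Z*\Z$ and $\Gamma\not\cong\Gamma*\Z$.
I have not determined, for a general monoid $M$, which of its indecomposable elements can be represented by $\Z$ in a realization.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AraBosaHazratSims2017}
P.~Ara, J.~Bosa, R.~Hazrat, and A.~Sims, \emph{Reconstruction of graded groupoids from graded Steinberg algebras}, Forum Math. \textbf{29} (2017), 1023--1037.

\bibitem{AraBosaPardo2020}
P.~Ara, J.~Bosa, and E.~Pardo, \emph{The realization problem for finitely generated refinement monoids}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~33.

\bibitem{BaerLevi1936}
R.~Baer and F.~Levi, \emph{Freie Produkte und ihre Untergruppen}, Compositio Math. \textbf{3} (1936), 391--398.

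\bibitem{Brenner1967}
S.~Brenner, \emph{Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra \textbf{6} (1967), 100--114.

\bibitem{CashenManning2015}
C.~H. Cashen and J.~F. Manning, \emph{Virtual geometricity is rare}, LMS J. Comput. Math. \textbf{18} (2015), 444--455.

\bibitem{Comer1973}
S.~D. Comer, \emph{Arithmetic properties of relatively free products}, Proceedings of the University of Houston Lattice Theory Conference (Houston, 1973), pp.~180--193.

\bibitem{Corner1963}
A.~L.~S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

\bibitem{Corner1964}
A.~L.~S. Corner, \emph{On a conjecture of Pierce concerning direct decompositions of Abelian groups}, Proc. Colloq. Abelian Groups (Tihany, 1963), Akad\'emiai Kiad\'o, Budapest, 1964, pp.~43--48.

\bibitem{Dobbertin1983}
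H.~Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. \textbf{265} (1983), 473--487.

\bibitem{DunwoodyJones1999}
M.~J. Dunwoody and J.~M. Jones, \emph{A group with very strange decomposition properties}, J. Austral. Math. Soc. Ser. A \textbf{67} (1999), 185--190.

\bibitem{EklofShelah1987}
P.~C. Eklof and S.~Shelah, \emph{On groups $A$ such that $A\oplus\Z^n\cong A$}, Abelian Group Theory (Oberwolfach, 1985), Gordon and Breach, New York, 1987, pp.~149--163.

\bibitem{Ervin2017}
G.~Ervin, \emph{Every linear order isomorphic to its cube is isomorphic to its square}, Adv. Math. \textbf{313} (2017), 237--281.

\bibitem{Fuchs}
L.~Fuchs, \emph{Infinite Abelian Groups}, Vols. I and II, Academic Press, New York, 1970 and 1973.

\bibitem{Grushko1940}
I.~Grushko, \emph{\"Uber die Basen eines freien Produktes von Gruppen}, Mat. Sbornik \textbf{8(50)} (1940), 169--182.

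\bibitem{GuirardelLevitt2017}
V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque \textbf{395} (2017).

\bibitem{Hanf1957}
W.~Hanf, \emph{On some fundamental problems concerning isomorphism of Boolean algebras}, Math. Scand. \textbf{5} (1957), 205--217.

\bibitem{Jonsson1957}
B.~J\'onsson, \emph{On isomorphism types of groups and other algebraic systems}, Math. Scand. \textbf{5} (1957), 224--229.

\bibitem{Kaplansky1954}
I.~Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan Press, Ann Arbor, 1954.

\bibitem{Ketonen1978}
J.~Ketonen, \emph{The structure of countable Boolean algebras}, Ann. of Math. (2) \textbf{108} (1978), 41--89.

\bibitem{Kurosh1934}
A.~Kurosh, \emph{Die Untergruppen der freien Produkte von beliebigen Gruppen}, Math. Ann. \textbf{109} (1934), 647--660.

\bibitem{Kurosh1937}
A.~Kurosh, \emph{Zum Zerlegungsproblem der Theorie der freien Produkte}, Mat. Sbornik \textbf{2(44)} (1937), 995--1001.

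\bibitem{MKS}
W.~Magnus, A.~Karrass, and D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, New York, 1966.

\bibitem{Serre1980}
J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem{Wehrung2017}
F.~Wehrung, \emph{Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups}, Lecture Notes in Math., vol.~2188, Springer, Cham, 2017.

\end{thebibliography}

\end{document}
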